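\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem*{MAIN}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{setup}{Setup}

\newcommand{\s}{\subseteq}
\newcommand{\rk}{\leq_{\mathrm{RK}}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\SCH}{\mathrm{SCH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\res}{\mathbin\upharpoonright}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Add}{Add}
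\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\NR}{NR}

\title[The Rudin--Keisler order and strong compactness]{Strong compactness and the directedness of the Rudin--Keisler order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E35, 03E55}
\keywords{Rudin--Keisler order, strongly compact cardinals, indecomposable ultrafilters.}

\begin{document}

\begin{abstract}
If $\kappa$ is strongly compact, then every set of $\kappa$-complete ultrafilters has a $\kappa$-complete upper bound in the Rudin--Keisler order. We determine the status of the converse. For a measurable cardinal $\kappa$:
\begin{enumerate}
\item Under $\GCH$ the converse holds, level by level. The $\kappa$-complete ultrafilters on $\lambda$ have a common upper bound if and only if $\kappa$ is $\lambda^+$-strongly compact.
\item Relative to three supercompact cardinals, it is consistent that every set of $\kappa$-complete ultrafilters has an upper bound and yet no cardinal is strongly compact.
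\end{enumerate}
We also show, under $\SCH$, that a countably directed class of $\kappa$-complete ultrafilters of unbounded size yields a $\kappa$-strongly compact cardinal. These results contrast with the theorem of Hayut and Poveda that, on a single measurable cardinal, high degrees of directedness are consistent relative to far less than a strong cardinal.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies upper bounds in the Rudin--Keisler order. Given ultrafilters $U$ on $X$ and $W$ on $Y$, one writes $U\rk W$ if there is $f\colon Y\to X$ with $U=\{A\s X\mid f^{-1}[A]\in W\}$. Equivalently, the ultrapower embedding of $W$ factors through that of $U$. An upper bound for a family of ultrafilters is therefore a single ultrapower in which all of them are realized. If no completeness is demanded of it, such a bound always exists.

For $\kappa$-complete ultrafilters the existence of a $\kappa$-complete bound is a matter of large cardinals. Recall that $\kappa$ is \emph{strongly compact} if every $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter. Kunen and, independently, Comfort and Negrepontis used this extension property to amalgamate ultrafilters (see \cite[Theorem~4.3]{CN} and \cite[\S1]{HP2}). Their argument shows that, if $\kappa$ is strongly compact, every set of $\kappa$-complete ultrafilters has a $\kappa$-complete upper bound. For $2^\kappa$-many ultrafilters on $\kappa$ the bound can be found on $\kappa$ itself.

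Hayut and Poveda \cite{HP2} asked whether directedness is intrinsically tied to compactness. Building on their Gluing Property \cite{HP1} and on work of Gitik \cite{Git88}, they showed that for small families it is not: starting from $o(\kappa)=\kappa$, one can force any $\kappa$-many $\kappa$-complete ultrafilters on $\kappa$ to have an upper bound. This leaves the converse of the classical theorem itself.

\begin{question*}
Suppose that $\kappa$ is measurable and every set of $\kappa$-complete ultrafilters has a $\kappa$-complete upper bound. Must $\kappa$ be strongly compact?
\end{question*}

The answer depends on cardinal arithmetic.

\begin{MAIN}
Consider the following properties of a measurable cardinal $\kappa$:
\begin{enumerate}
\item[(A)] $\kappa$ is strongly compact.
\item[(B)] Every set of $\kappa$-complete ultrafilters has a $\kappa$-complete Rudin--Keisler upper bound.
\end{enumerate}
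If $\GCH$ holds, or merely $2^\theta<\theta^{+\kappa}$ for all $\theta\geq\kappa$, then {\rm(A)} and {\rm(B)} are equivalent.

On the other hand, if three supercompact cardinals are consistent with $\ZFC$, then it is consistent that a measurable cardinal $\kappa$ satisfies {\rm(B)} and there are no strongly compact cardinals.
\end{MAIN}

The equivalence has an exact local form, which locates the point where directedness turns into compactness.

\begin{theorem*}
Assume that $\kappa$ is measurable and $\GCH$ holds at and above $\kappa$. For every cardinal $\lambda\geq\kappa$ the following are equivalent:
\begin{enumerate}
\item The $\kappa$-complete ultrafilters on $\lambda$ have a common $\kappa$-complete upper bound.
\item $\kappa$ is $\lambda^+$-strongly compact.
\end{enumerate}
\end{theorem*}

In particular, gluing any $\kappa^{++}$-many ultrafilters on $\kappa$ by one ultrafilter requires $\kappa^+$-strong compactness. The number $\kappa^{++}$ cannot be lowered, even if the ultrafilters may live on arbitrary sets (Theorem~\ref{thm:sharp}).

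Once the ultrafilters range over unboundedly many cardinals, countable families already carry compactness. The relevant notion is that of a $\kappa$-strongly compact cardinal in the sense of Bagaria and Magidor \cite{BM1,BM2}; see Definition~\ref{def:C}.

\begin{theorem*}
Assume $\SCH$, and let $\kappa$ be measurable. Suppose that there is a class of $\kappa$-complete ultrafilters of unbounded size each of whose countable subsets has a $\kappa$-complete upper bound. Then there is a $\kappa$-strongly compact cardinal.
\end{theorem*}

Under $\GCH$ we characterize exactly when the $\kappa$-complete ultrafilters form a countably directed proper class (Theorem~\ref{thm:countablechar}).

The positive results have short proofs. They combine a counting argument with the theory of decomposability due to Kunen--Prikry \cite{KP} and Ketonen \cite{Ket}; the closest recent work on decomposability spectra is that of Lipparini \cite{Lip} and Goldberg \cite{Gol}.

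The negative half of the Main Theorem takes more work, since we must control \emph{all} $\kappa$-complete ultrafilters of the final model. We begin with a supercompact $\kappa$ and a strongly compact $\chi>\kappa$, and arrange that a $\kappa^+$-indecomposable ultrafilter is indecomposable on the whole interval $(\kappa,\chi)$. We then blow up $2^\kappa$ to $\chi$. This makes each such ultrafilter look, on fewer than $\chi$ sets at a time, like an ultrafilter on $\kappa$. As a result the $\kappa^+$-indecomposable ultrafilters become directed. A last forcing destroys all the other $\kappa$-complete ultrafilters.

Several ingredients of this construction are borrowed. The first step uses Magidor's iteration of non-reflecting stationary sets \cite{AC} and a tight stationarity argument in the spirit of \cite{CFM}. The idea of placing a formerly strongly compact cardinal below the power set of a measurable cardinal appears in Gitik's work \cite{Git20}. The last step is the superdestructibility forcing of Hamkins and Shelah \cite{HS}, analyzed through Hamkins' approximation theorem \cite{Ham}.

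We do not compute the consistency strength of (B) without arithmetic assumptions. Nor do we address the questions of \cite{HP2} on the exact strength of the $\kappa^+$-Gluing Property.

The paper is organized as follows. In \S\ref{sec:prelim} we fix notation and quote the forcing facts that we need, and in \S\ref{sec:spectrum} we collect lemmas on spectra. The positive results are proved in \S\ref{sec:positive}. Sections~\ref{sec:prep} and~\ref{sec:filter} develop the first and last steps of the forcing construction, which is completed in \S\ref{sec:model}. Some open problems are listed in \S\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ultrafilters}
Throughout, $\kappa$ is a measurable cardinal, and ultrafilters are allowed to be principal. We write $\UU_{\kappa,\lambda}$ for the set of $\kappa$-complete ultrafilters on $\lambda$, and $\UU_{\kappa,\infty}$ for the class of all $\kappa$-complete ultrafilters. A subset of $\UU_{\kappa,\infty}$ is \emph{bounded} if it has a $\rk$-upper bound in $\UU_{\kappa,\infty}$.

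The image of $W$ under a map $f$ is $f_*W$. The ultrapower by a countably complete $W$ is $j_W\colon V\to M_W$. The \emph{size} $\|W\|$ is the least cardinality of a member of $W$. Every ultrafilter of size at most $\lambda$ is isomorphic to one on $\lambda$, and $U\rk W$ implies $\|U\|\leq\|W\|$.

\begin{definition}\label{def:C}
We write $C_\kappa(\nu,\lambda)$ if there is a $\kappa$-complete fine ultrafilter on $\Pow_\nu(\lambda)=\{a\s\lambda\mid |a|<\nu\}$. A cardinal $\nu$ is \emph{$\kappa$-strongly compact} if $C_\kappa(\nu,\lambda)$ holds for all $\lambda$.
\end{definition}

Thus $\kappa$ is $\lambda$-strongly compact, in the usual sense, if and only if $C_\kappa(\kappa,\lambda)$. The relation $C_\kappa(\nu,\lambda)$ persists when $\nu$ increases or $\lambda$ decreases.

Say that $W$ is \emph{$(\nu,\lambda)$-covering} if $j_W[\lambda]\s s$ for some $s\in M_W$ with $|s|^{M_W}<j_W(\nu)$. A fine ultrafilter on $\Pow_\nu(\lambda)$ is $(\nu,\lambda)$-covering. Conversely, if $W$ is $\kappa$-complete and $(\nu,\lambda)$-covering, the ultrafilter derived from $s\cap j_W(\lambda)$ witnesses $C_\kappa(\nu,\lambda)$.

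If $W$ is an ultrafilter on $X$ and $D_x$ is an ultrafilter on $\gamma$ for each $x\in X$, the \emph{sum} $\sum_W D_x$ consists of those $A\s X\times\gamma$ such that $\{\xi\mid (x,\xi)\in A\}\in D_x$ for $W$-almost all $x$. Sums of $\kappa$-complete ultrafilters are $\kappa$-complete.

\begin{lemma}[Gluing from local data]\label{lem:local}
Let $\mathcal A\s\UU_{\kappa,\lambda}$, and let $W$ be a $\kappa$-complete fine ultrafilter on $\Pow_\chi(I)$, where $I$ is the disjoint union of $\mathcal A$ and $\Pow(\lambda)$. Suppose that for each $a\in\Pow_\chi(I)$ we are given $D_a\in\UU_{\kappa,\gamma}$ and maps $e_{a,U}\colon\gamma\to\lambda$, for $U\in a\cap\mathcal A$, such that
$$e_{a,U}^{-1}[A]\in D_a\quad\text{for all } A\in U\cap a.$$
Then $\sum_W D_a$ is an upper bound for $\mathcal A$.
\end{lemma}

\begin{proof}
For $U\in\mathcal A$, let $f_U(a,\xi)=e_{a,U}(\xi)$ whenever $U\in a$. If $A\in U$, then $W$-almost every $a$ contains both $U$ and $A$. Hence $f_U^{-1}[A]\in\sum_WD_a$.
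\end{proof}

The next lemma is the classical theorem mentioned in the introduction.

\begin{lemma}[Kunen; Comfort--Negrepontis]\label{lem:Kunen}\hfill
\begin{enumerate}
\item If $C_\kappa(\chi,2^\lambda)$ holds, then the $\chi$-complete ultrafilters on $\lambda$ have a common $\kappa$-complete upper bound.
\item If $\kappa$ is strongly compact, then any $2^\kappa$-many members of $\UU_{\kappa,\kappa}$ have an upper bound in $\UU_{\kappa,\kappa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W$ be $\kappa$-complete and fine on $\Pow_\chi(\Pow(\lambda))$. Given a $\chi$-complete $U$ on $\lambda$, any map sending $a$ to a point of $\bigcap(U\cap a)$ projects $W$ to $U$.

(2) Since $\kappa^{<\kappa}=\kappa$, there are functions $h_\alpha\colon\kappa\to\kappa$, for $\alpha<2^\kappa$, any fewer than $\kappa$ of which take arbitrarily prescribed values at some point. Given $D_\alpha\in\UU_{\kappa,\kappa}$, the sets $h_\alpha^{-1}[A]$ with $A\in D_\alpha$ generate a proper $\kappa$-complete filter. Extend it to a $\kappa$-complete ultrafilter.
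\end{proof}

\begin{lemma}\label{lem:nomax}
For $\gamma\geq\kappa$, the set $\UU_{\kappa,\gamma}$ has no $\rk$-greatest element.
\end{lemma}

\begin{proof}
A greatest element $U$ would be non-principal, and there would be $h$ with $h_*U=U\otimes U$. For both coordinate projections $\pi_i$ we would have $(\pi_i\circ h)_*U=U$. It is well known that a map sending $U$ to itself is the identity on a set in $U$. So $U\otimes U$ would concentrate on the diagonal, which is absurd.
\end{proof}

\subsection{Forcing}
A poset is \emph{$\theta$-closed} if descending sequences of length less than $\theta$ have lower bounds. It is \emph{$\theta$-strategically closed} if the second player wins the usual game of length $\theta$. We regard $\Add(\kappa,\rho)$ as the poset of partial functions from $\rho$ to $2$ of size less than $\kappa$. Our reference for standard techniques, including the L\'evy--Solovay theorem and term forcing, is \cite{Cum}.

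Say that a poset \emph{has a low closure point} if it has the form $\Add(\omega,1)*\dot{\mathbb Q}$ with $\dot{\mathbb Q}$ forced to be $\omega_1$-closed.

\begin{fact}[Hamkins \cite{Ham}]\label{fact:Hamkins}
Let $V[G]$ be an extension by a poset with a low closure point, and let $U\in V[G]$ be a countably complete ultrafilter on an ordinal. Then $U\cap V\in V$. Moreover, $j_U(x)\in V$ and $j_U\res x\in V$ for every $x\in V$.
\end{fact}

\begin{fact}[Laver \cite{Lav}]\label{fact:Laver}
If $\kappa$ is supercompact, there is a poset of size $\kappa$ after which $\kappa$ is supercompact and remains so under any $\kappa$-directed closed forcing. By adding a Cohen real first, we may take this poset to have a low closure point.
\end{fact}

\begin{fact}[Easton]\label{fact:Easton}
Let $\theta$ be regular and uncountable, let $\mathbb P$ be $\theta$-cc and let $\mathbb Q$ be $\theta$-closed. If $G\s\mathbb P$ is generic, then in $V[G]$ the poset $\mathbb Q$ adds no sequences of length less than $\theta$. Also, every dense open subset of $\mathbb Q$ in $V[G]$ contains a dense open subset from $V$.
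\end{fact}

\section{The spectrum of an ultrafilter}\label{sec:spectrum}

The lemmas of this section are known or are variants of known results. We include their proofs.

\begin{definition}
The \emph{spectrum} of an ultrafilter $W$ is
$$\Sp(W)=\{\|U\|\mid U\rk W\text{ and $U$ is non-principal}\}.$$
We say that $W$ is \emph{$\theta$-indecomposable} if $\theta\notin\Sp(W)$. Put $\Sp_\kappa=\bigcup\{\Sp(W)\mid W\in\UU_{\kappa,\infty}\}$.
\end{definition}

We use the following facts about a countably complete $W$ without comment.
\begin{itemize}
\item For regular $\theta$, we have $\theta\notin\Sp(W)$ if and only if every function into $\theta$ is bounded on a set in $W$, if and only if $j_W$ is continuous at $\theta$.
\item If $\theta\in\Sp(W)$, then $\cf(\theta)\in\Sp(W)$. If $W$ is $\kappa$-complete, then $\Sp(W)\cap\kappa=\varnothing$.
\item If $\gamma$ is infinite and $\Sp(W)\cap(\gamma,\theta]=\varnothing$, then any function with at most $\theta$ values takes at most $\gamma$ values on a set in $W$.
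\end{itemize}

\begin{lemma}[Ketonen; Kunen--Prikry]\label{lem:KP}
Let $W$ be countably complete, with ultrapower $j\colon V\to M$.
\begin{enumerate}
\item If $\lambda$ is regular and uncountable and $\cf^M(\sup j[\lambda])<j(\nu)$, then $W$ is $(\nu,\lambda)$-covering.
\item If $W$ is $(\nu,\lambda)$-covering, then every regular $\theta\in[\nu,\lambda]$ is in $\Sp(W)$.
\item Suppose that $\rho$ is infinite, $\rho^+\in\Sp(W)$ and $\cf(\rho)\notin\Sp(W)$. Then $\rho$ is singular and $W$ is $(\nu,\rho^+)$-covering for some $\nu<\rho$.
\end{enumerate}
In particular, if $\rho$ is regular and $\rho^+\in\Sp(W)$, then $\rho\in\Sp(W)$.
\end{lemma}

\begin{proof}
(1) Let $C\in M$ be a club in $\sup j[\lambda]$ of order type less than $j(\nu)$. As $j[\lambda]$ is $\omega$-closed, $j^{-1}[C]$ is unbounded in $\lambda$. If $g$ is its increasing enumeration, then $j[\lambda]\s j(g)^{-1}[C]$.

(2) If $s$ is a cover, then $s\cap j(\theta)$ is bounded in $j(\theta)$ and contains $j[\theta]$.

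(3) Let $\tau=\cf^M(\sup j[\rho^+])$. Then $\tau<j(\rho^+)$, so $\tau\leq j(\rho)$. Since $j$ is continuous at $\rho$, the ordinal $j(\rho)$ has cofinality $\cf(\rho)$ in $V$, whereas $\tau$ has cofinality $\rho^+$. Hence $\tau<j(\alpha)$ for some infinite $\alpha<\rho$. By (1), $W$ is $(\nu,\rho^+)$-covering for $\nu=|\alpha|^+\leq\rho$. If $\rho$ were regular, (2) would give $\rho\in\Sp(W)$. So $\rho$ is singular and $\nu<\rho$.
\end{proof}

\begin{lemma}[Gaps are long]\label{lem:gap}
If $W$ is $\kappa$-complete, $\gamma\geq\kappa$, and $\Sp(W)$ meets $(\gamma,\gamma^{+\kappa})$, then $\gamma^+\in\Sp(W)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the least element of $\Sp(W)$ above $\gamma$. The limit cardinals in $(\gamma,\gamma^{+\kappa})$ have cofinality less than $\kappa$, so $\lambda=\rho^+$ for some $\rho\geq\gamma$. Suppose $\rho>\gamma$. If $\rho$ is a successor cardinal, then $\rho\in\Sp(W)$. Otherwise $\cf(\rho)<\kappa$, and by Lemma~\ref{lem:KP} all sufficiently large regular cardinals below $\rho$ are in $\Sp(W)$. Both cases contradict the choice of $\lambda$.
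\end{proof}

\begin{lemma}[Ketonen \cite{Ket}]\label{lem:Ketonen}
Let $\lambda\geq\kappa$ be regular. If every regular cardinal in $[\kappa,\lambda]$ belongs to $\Sp_\kappa$, then $\kappa$ is $\lambda$-strongly compact.
\end{lemma}

\begin{proof}
Suppose not. We define ultrapowers $j_n\colon V\to M_n$ by $\kappa$-complete ultrafilters such that $\delta_n=\sup j_n[\lambda]$ is less than $j_n(\lambda)$. Let $j_0$ come from a uniform ultrafilter on $\lambda$.

Given $j_n$, Lemma~\ref{lem:KP}(1) shows that $\cf^{M_n}(\delta_n)\in[j_n(\kappa),j_n(\lambda)]$. So $M_n$ has a $j_n(\kappa)$-complete uniform ultrafilter on this cardinal. Let $i_n\colon M_n\to M_{n+1}$ be its ultrapower, and put $j_{n+1}=i_n\circ j_n$. Then $\delta_{n+1}<i_n(\delta_n)$.

The direct limit of the $M_n$ is therefore ill-founded. This is impossible for a linear iteration by internal countably complete ultrafilters.
\end{proof}

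The last lemma adapts an argument from Goldberg's work on indecomposable ultrafilters \cite{Gol}.

\begin{lemma}[Decomposition]\label{lem:decomp}
Let $\nu>\kappa$ be strongly compact, and let $U$ be an ultrafilter on $X$ with $\Sp(U)\cap(\kappa,\nu)=\varnothing$. Then there are $\nu$-complete ultrafilters $W_i$ on $X$, for $i<\kappa$, such that $\bigcap_{i<\kappa}W_i\s U$.
\end{lemma}

\begin{proof}
Let $Z$ be a $\nu$-complete fine ultrafilter on $\Pow_\nu(\Pow(X))$. For each $a\in\Pow_\nu(\Pow(X))$, the map $t_a(x)=\{A\in a\mid x\in A\}$ has fewer than $\nu$ values. So it takes at most $\kappa$ values on some $B_a\in U$. Choose points $x_{a,i}\in B_a$, for $i<\kappa$, at which all these values are attained. Let $W_i$ be the image of $Z$ under $a\mapsto x_{a,i}$.

Suppose $A\in\bigcap_iW_i$. By the completeness and fineness of $Z$, there is $a$ such that $A\in a$ and $x_{a,i}\in A$ for all $i$. Then $B_a\s A$, so $A\in U$.
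\end{proof}

\section{Strong compactness and the Rudin--Keisler order}\label{sec:positive}

\subsection{Bounding all the ultrafilters on a cardinal}

\begin{theorem}\label{thm:level}
Assume that $2^\theta<\theta^{+\kappa}$ for all $\theta\geq\kappa$, and let $\lambda\geq\kappa$. If $\UU_{\kappa,\lambda}$ is bounded, then $\kappa$ is $\lambda^+$-strongly compact.
\end{theorem}

\begin{proof}
Fix a cardinal $\gamma\in[\kappa,\lambda]$. Then $\UU_{\kappa,\gamma}$ has an upper bound $W$, on a set $X$ say. For $U\in\UU_{\kappa,\gamma}$ choose $f_U\colon X\to\gamma$ with $(f_U)_*W=U$, and define
$$f(x)=\langle f_U(x)\mid U\in\UU_{\kappa,\gamma}\rangle.$$
Then $f_*W$ is again an upper bound for $\UU_{\kappa,\gamma}$. By Lemma~\ref{lem:nomax}, its size exceeds $\gamma$. On the other hand, $f$ has at most $\beth_3(\gamma)$ values. Three applications of our assumption give $\beth_3(\gamma)<\gamma^{+\kappa}$, so $\gamma^+\in\Sp(W)$ by Lemma~\ref{lem:gap}.

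Thus $\gamma^+\in\Sp_\kappa$ for every $\gamma\in[\kappa,\lambda]$. By Lemma~\ref{lem:KP}, every regular cardinal in $[\kappa,\lambda^+]$ is in $\Sp_\kappa$. Now apply Lemma~\ref{lem:Ketonen}.
\end{proof}

Together with Lemma~\ref{lem:Kunen}(1), this gives the first half of the Main Theorem and its local form.

\begin{cor}\label{cor:main}\hfill
\begin{enumerate}
\item If $2^\theta<\theta^{+\kappa}$ for all $\theta\geq\kappa$, then $\kappa$ is strongly compact if and only if every subset of $\UU_{\kappa,\infty}$ is bounded.
\item If $\GCH$ holds at and above $\kappa$, and $\lambda\geq\kappa$, then $\kappa$ is $\lambda^+$-strongly compact if and only if $\UU_{\kappa,\lambda}$ is bounded.\qed
\end{enumerate}
\end{cor}

Countably complete ultrafilters are $\kappa$-complete for the least measurable cardinal $\kappa$. So, under $\GCH$ and given a measurable cardinal, the countably complete ultrafilters are set-directed exactly when the least measurable cardinal is strongly compact. This is the configuration of Magidor's identity crisis \cite{Mag}.

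\subsection{Countable directedness}
The next lemma is close to results of Lipparini \cite[\S5]{Lip} and Goldberg \cite[\S5]{Gol}.

\begin{lemma}\label{lem:omega}
Let $\mu$ be a cardinal of cofinality $\omega$ with $\mu^\omega<\mu^{+\kappa}$. Let $U_n\in\UU_{\kappa,\infty}$, for $n<\omega$, have sizes that increase to $\mu$. If $\{U_n\mid n<\omega\}$ is bounded, then $C_\kappa(\nu,\mu^+)$ holds for some $\nu<\mu$.
\end{lemma}

\begin{proof}
We may assume that each $U_n$ is on $\mu$. Projecting an upper bound to the product of the underlying sets, we obtain an upper bound $W$ with $\mu\leq\|W\|\leq\mu^\omega$. Since $\cf(\mu)=\omega$, we have $\|W\|\neq\mu$. By Lemma~\ref{lem:gap}, $\mu^+\in\Sp(W)$. Now apply Lemma~\ref{lem:KP}(3).
\end{proof}

If $\nu$ is not $\kappa$-strongly compact, let $F(\nu)$ be the least $\lambda$ for which $C_\kappa(\nu,\lambda)$ fails. The function $F$ is non-decreasing.

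\begin{theorem}\label{thm:countable}
Assume that $\SCH$ holds above some cardinal. Let $\mathcal D\s\UU_{\kappa,\infty}$ be a class with members of arbitrarily large size, all of whose countable subsets are bounded. Then there is a $\kappa$-strongly compact cardinal.
\end{theorem}

\begin{proof}
Otherwise $F$ is total. Starting high enough, choose cardinals $\mu_n$ and ultrafilters $U_n\in\mathcal D$ with
$$\mu_n<\|U_n\|<\mu_{n+1},\qquad 2^{\mu_n}<\mu_{n+1},\qquad F(\mu_n)<\mu_{n+1}.$$
Then $\mu=\sup_n\mu_n$ is a strong limit cardinal, so $\mu^\omega=\mu^+$. Lemma~\ref{lem:omega} yields $n$ such that $C_\kappa(\mu_n,\mu^+)$ holds. This contradicts $F(\mu_n)<\mu$.
\end{proof}

Bagaria and Magidor \cite{BM2} proved that $\SCH$ holds above an $\omega_1$-strongly compact cardinal. With Lemma~\ref{lem:Kunen}(1) we get an equivalence in $\ZFC$.

\begin{cor}
Suppose that there is a proper class of measurable cardinals. The following are equivalent:
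\begin{enumerate}
\item There is a $\kappa$-strongly compact cardinal.
\item There is $\delta$ such that $\SCH$ holds above $\delta$ and any countably many normal measures on cardinals above $\delta$ have a $\kappa$-complete upper bound.\qed
\end{enumerate}
\end{cor}

Under $\GCH$, countable directedness of the whole class reduces to directedness on a single cardinal.

\begin{theorem}\label{thm:countablechar}
Assume that $\GCH$ holds at and above $\kappa$. The following are equivalent:
\begin{enumerate}
\item $\UU_{\kappa,\infty}$ has members of arbitrarily large size, and each of its countable subsets is bounded.
\item Either $\kappa$ is strongly compact, or there are a $\kappa$-strongly compact limit cardinal $\chi$ and a cardinal $\gamma\in[\kappa,\chi)$ such that $\Sp_\kappa\cap(\gamma,\chi)=\varnothing$ and every countable subset of $\UU_{\kappa,\gamma}$ has an upper bound in $\UU_{\kappa,\gamma}$.
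\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). By Theorem~\ref{thm:countable} there is a least $\kappa$-strongly compact cardinal $\chi$. Clearly $\chi\geq\kappa$, and we may assume $\chi>\kappa$.

First, $F(\nu)<\chi$ for all $\nu<\chi$. Otherwise there is a $\kappa$-complete fine ultrafilter on $\Pow_\nu(a)$ for every set $a$ of size less than $\chi$. The limit of these along a $\kappa$-complete fine ultrafilter on $\Pow_\chi(\lambda)$ witnesses $C_\kappa(\nu,\lambda)$. As $\lambda$ is arbitrary, this contradicts the minimality of $\chi$.

Second, $\chi$ is a limit cardinal. Suppose $\chi=\rho^+$, and let $W$ witness $C_\kappa(\chi,\chi)$, so that $\chi\in\Sp(W)$. If $\rho$ is regular, then $\rho\in\Sp(W)$, and a uniform ultrafilter on $\rho$ witnesses $C_\kappa(\rho,\rho)$. If $\rho$ is singular, then $\cf^{M_W}(\sup j_W[\chi])<j_W(\rho)$, so $C_\kappa(\rho,\chi)$ holds. Either way $F(\rho)\geq\chi$, which is a contradiction.

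Third, $\Sp_\kappa\cap\chi$ is bounded in $\chi$. Otherwise we could run the proof of Theorem~\ref{thm:countable} with all $\mu_n<\chi$, and reach the same contradiction.

Choose $\gamma\in[\kappa,\chi)$ with $\Sp_\kappa\cap(\gamma,\chi)=\varnothing$. A countable subset of $\UU_{\kappa,\gamma}$ has an upper bound of size at most $\gamma^\omega<\chi$, hence of size at most $\gamma$.

(2) $\Rightarrow$ (1). In either case every sufficiently large regular cardinal is in $\Sp_\kappa$. If $\kappa$ is strongly compact, use Lemma~\ref{lem:Kunen}(1). Otherwise, let $\mathcal A\s\UU_{\kappa,\lambda}$ be countable. We produce the data required by Lemma~\ref{lem:local}.

Fix $a$ and $U\in a\cap\mathcal A$. The map $t(x)=\{A\in a\cap\Pow(\lambda)\mid x\in A\}$ has fewer than $\chi$ values, so it takes at most $\gamma$ values on some $B\in U$. Choose $r\colon\lambda\to\gamma$ and $e\colon\gamma\to\lambda$ with $t(e(r(x)))=t(x)$ for $x\in B$. Then $e^{-1}[A]\in r_*U$ for all $A\in U\cap a$. Let $D_a\in\UU_{\kappa,\gamma}$ bound the countably many ultrafilters $r_*U$ so obtained. Let $e_{a,U}$ be the composition of $e$ with the projection from $D_a$ to $r_*U$.
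\end{proof}

\section{The preparatory forcing}\label{sec:prep}

We now turn to the second half of the Main Theorem. The following ultrafilters are the ones that will survive in the final model.

\begin{definition}
An ultrafilter is \emph{thin} if it is $\kappa$-complete and $\kappa^+$-indecomposable.
\end{definition}

Every member of $\UU_{\kappa,\kappa}$ is thin, and so is every projection of a thin ultrafilter. By Lemma~\ref{lem:KP}, thin ultrafilters are $\kappa^{++}$-indecomposable. All the models below have the same $\kappa^+$. Hence, if the restriction of a thin ultrafilter to one of the smaller models belongs to that model, it is thin there.

\begin{setup}
The ground model $V_0$ satisfies $\GCH$, the cardinals $\kappa<\nu<\chi$ are supercompact, and there is no measurable cardinal above $\chi$. Such a model is obtained from any model with three supercompact cardinals by forcing $\GCH$ and truncating the universe if necessary. (The subscripts in $V_0,V_1,\dots$ enumerate models, not ranks.)

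Let $V_1$ be the extension of $V_0$ by the poset of Fact~\ref{fact:Laver} for $\kappa$. Let $V_2$ be the extension of $V_1$ by $\Col(\kappa^+,{<}\nu)$.
\end{setup}

In $V_2$ we have $\nu=\kappa^{++}$, $\GCH$ holds at and above $\kappa$, and $\chi$ is supercompact. Let $\Sigma$ be the set of $V_2$-measurable cardinals in $(\kappa,\chi)$. By the L\'evy--Solovay theorem, these are the $V_0$-measurable cardinals in $(\nu,\chi)$.

For an inaccessible $\mu>\kappa^+$, let $\NR(\mu)$ consist of the functions $s\colon\alpha\to2$, with $\alpha<\mu$, such that:
\begin{itemize}
\item every element of $s^{-1}[\{1\}]$ has cofinality $\kappa^+$;
\item $s^{-1}[\{1\}]\cap\beta$ is non-stationary in $\beta$, for each $\beta\leq\alpha$ of uncountable cofinality.
\end{itemize}
The order is extension, and we call $\alpha$ the \emph{length} of $s$. It is standard that $\NR(\mu)$ is $\mu$-strategically closed. A set of ordinals of cofinality $\kappa^+$ cannot reflect at an ordinal of cofinality at most $\kappa^+$. So $\NR(\mu)$ is closed under unions of chains of length at most $\kappa^+$.

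In $V_2$, let $\mathbb R$ be the Easton support iteration of length $\chi$ that forces with $\NR(\mu)$ at each $\mu\in\Sigma$ and is trivial elsewhere. Then $\mathbb R$ is $\kappa^{++}$-directed closed, and $\mathbb R\res\mu$ is $\mu$-cc for $\mu\in\Sigma\cup\{\chi\}$. The usual counting of names shows that $\mathbb R$ preserves $\GCH$ at and above $\kappa$.

Let $V_3=V_2[G_{\mathbb R}]$, and let $S_\mu\s\mu$ be the non-reflecting set added at stage $\mu$. Note that $\kappa$ is supercompact in $V_3$, and that $V_3$ has the same $\kappa$-sequences of ordinals as $V_1$.

The next lemma is due to Magidor; see \cite{AC} and \cite[\S22]{Cum}. We give the argument for our choice of cofinality.

\begin{lemma}[Magidor]\label{lem:Magidor}
In $V_3$, $\chi$ is strongly compact.
\end{lemma}

\begin{proof}
Work over $V_2$, and fix a regular $\lambda>\chi$. Let $k_1\colon V_2\to M$ be the ultrapower by a normal fine ultrafilter on $\Pow_\chi(\lambda)$. In $M$, $\chi$ is measurable and there are no measurable cardinals in $(\chi,\lambda]$. Let $k_2\colon M\to N$ be the ultrapower of $M$ by a normal measure on $\chi$, chosen so that $\chi$ is not measurable in $N$. Put $i=k_2\circ k_1$. The set $k_2(k_1[\lambda])$ covers $i[\lambda]$ and has $N$-cardinality less than $i(\chi)$. So it suffices to lift $i$ inside $V_3$.

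Write $k_1(\mathbb R)=\mathbb R*\NR(\chi)*\dot{\mathbb T}$, where $\dot{\mathbb T}$ is forced to be $\lambda^+$-strategically closed. Write $k_2(\mathbb R*\NR(\chi))=\mathbb R*\dot{\mathbb E}$. Since stage $\chi$ is trivial in $N$, the poset $\mathbb E$ is $\chi^+$-strategically closed in $N[G_{\mathbb R}]$. This model is closed under $\chi$-sequences in $V_3$, and it contains only $|k_2(\chi^+)|=\chi^+$ dense subsets of $\mathbb E$. So $V_3$ contains an $N[G_{\mathbb R}]$-generic filter $G_1\s\mathbb E$.

In $M$, let $\mathbb A$ be the term forcing for $\dot{\mathbb T}$ over $\mathbb R*\NR(\chi)$. It is $\lambda^+$-strategically closed. The model $M$ is closed under $\lambda$-sequences and contains only $|k_1(\chi^+)|=\lambda^+$ dense subsets of $\mathbb A$. So $V_2$ contains an $M$-generic filter $H\s\mathbb A$. In $M$, any $\chi$-many dense open subsets of $\mathbb A$ have dense intersection, so $k_2[H]$ generates an $N$-generic filter on $k_2(\mathbb A)$. Evaluating its terms by $G_{\mathbb R}*G_1$ gives an $N[G_{\mathbb R}*G_1]$-generic filter $G_2$ on $k_2(\dot{\mathbb T})$.

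Conditions in $\mathbb R$ have bounded support, so $i[G_{\mathbb R}]\s G_{\mathbb R}*G_1*G_2$. Hence $i$ lifts.
\end{proof}

We need the sets $S_\mu$ to be stationary simultaneously, in a strong sense. For $K\s\Sigma$, write $\prod K=\prod_{\mu\in K}\mu$, ordered pointwise.

\begin{lemma}\label{lem:tight}
In $V_3$, let $K\s\Sigma$ have size at most $\kappa$, and let $\Phi\colon\prod K\to\prod K$. There is a strictly increasing sequence $\langle g_\xi\mid\xi<\kappa^+\rangle$ in $\prod K$ such that $\Phi(g_\xi)<g_{\xi+1}$ for all $\xi$, and $\sup_{\xi}g_\xi(\mu)\in S_\mu$ for all $\mu\in K$.
\end{lemma}

\begin{proof}
Both $K$ and $\prod K$ belong to $V_2$. Working there, let $p_0\in\mathbb R$ force that $\dot\Phi$ is such a function. We build a descending sequence $\langle p_\xi\mid\xi<\kappa^+\rangle$ along with the $g_\xi$, starting from any $g_0$.

Choose $p_{\xi+1}\leq p_\xi$ deciding $\dot\Phi(g_\xi)$ such that, for each $\mu\in K$, the length of $p_{\xi+1}(\mu)$ is forced to exceed $g_\xi(\mu)$. As $\mathbb R\res\mu$ is $\mu$-cc, this length is forced to be below a fixed ordinal less than $\mu$. Let $g_{\xi+1}$ exceed these bounds, $g_\xi$, and the decided value of $\dot\Phi(g_\xi)$. At limit stages take a lower bound of the conditions and the pointwise supremum of the functions.

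Let $g=\sup_{\xi<\kappa^+}g_\xi$. For $\mu\in K$, the union of the $p_\xi(\mu)$ is forced to have length $g(\mu)$, which has cofinality $\kappa^+$. So it remains a condition when we append the value $1$. Doing this at all $\mu\in K$, and taking unions at the other coordinates, gives a lower bound of the $p_\xi$. It forces $g(\mu)\in S_\mu$ for all $\mu\in K$. The lemma follows by density.
\end{proof}

\begin{prop}\label{prop:gap}
In $V_3$, every thin ultrafilter $U$ satisfies $\Sp(U)\cap(\kappa,\chi)=\varnothing$.
\end{prop}

\begin{proof}
Otherwise there is a thin ultrafilter $U$ that is uniform on a cardinal $\lambda\in(\kappa,\chi)$. The forcing from $V_0$ to $V_3$ has a low closure point, so $U_0=U\cap V_0$ belongs to $V_0$.

\begin{claim}
In $V_0$, $\Sp(U_0)\cap(\kappa,\nu)=\varnothing$.
\end{claim}

\begin{proof}[Proof of claim]
Let $h\in V_0$ map $\lambda$ into some $\rho<\nu$. In $V_3$ we have $|\rho|\leq\kappa^+$, so $h$ takes at most $\kappa$ values on a set in $U$. The set of these values lies in $V_1$. It is therefore covered by a set of size $\kappa$ from $V_0$.
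\end{proof}

Work in $V_0$. Lemma~\ref{lem:decomp} gives $\nu$-complete ultrafilters $W_i$ on $\lambda$, for $i<\kappa$, with $\bigcap_iW_i\s U_0$. Let $\mathcal W$ be the set of the non-principal ones, and let $Y$ be the set of points on which the principal ones concentrate. As $|Y|\leq\kappa$, we have $Y\notin U$. Hence
\begin{equation}\label{eq:W}
\text{every set that belongs to all $W\in\mathcal W$ belongs to $U$.}
\end{equation}

By $\kappa^+$-completeness there are pairwise disjoint sets $B_W\in W$, for $W\in\mathcal W$. Let $\mu_W$ be the completeness of $W$. It is a measurable cardinal of $V_0$ in $[\nu,\lambda]$, so $\mu_W\in\Sigma\cup\{\nu\}$. Choose $f_W\colon B_W\to\mu_W$ that is not bounded on any set in $W$. For $x\in B_W$, put
$$m(x)=\mu_W\quad\text{and}\quad f(x)=f_W(x).$$
Let $K$ be the range of $m$. By \eqref{eq:W}, $m$ and $f$ are defined $U$-almost everywhere, and for each $g\in\prod K$,
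\begin{equation}\label{eq:bound}
g(m(x))<f(x)<m(x)\quad\text{for $U$-almost all $x$.}
\end{equation}

From now on work in $V_3$. Any $g\in\prod K$ lies in $V_1$, an extension of $V_0$ by a poset of size $\kappa$, so it is dominated by a member of $\prod K$ from $V_0$. Thus \eqref{eq:bound} still holds for all $g\in\prod K$.

If $m$ were $U$-almost everywhere equal to $\nu=\kappa^{++}$, then $f$ would witness $\kappa^{++}\in\Sp(U)$. This is impossible, as $U$ is thin. So we may discard $\nu$ from $K$ and assume $K\s\Sigma$. Define
$$\zeta=\sup\Big\{[g\circ m]_U\;\Big|\; g\in\prod K\Big\}\quad\text{and}\quad S^*=[x\mapsto S_{m(x)}]_U.$$
By \eqref{eq:bound}, $\zeta\leq[f]_U<[m]_U$. Every countable subset of $\prod K$ has a strict upper bound, so the supremum $\zeta$ is not attained and $\cf(\zeta)>\omega$. In $M_U$ the set $S^*$ does not reflect below $[m]_U$. Hence there is a club $C\s\zeta$ disjoint from $S^*$.

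For $g\in\prod K$, choose $\Phi(g)\in\prod K$ such that $C$ has an element between $[g\circ m]_U$ and $[\Phi(g)\circ m]_U$. Take $\langle g_\xi\mid\xi<\kappa^+\rangle$ as in Lemma~\ref{lem:tight}, and let $g$ be its pointwise supremum. Then $[g\circ m]_U\in S^*$.

We claim that $[g\circ m]_U=\sup_{\xi<\kappa^+}[g_\xi\circ m]_U$. If $[h]_U<[g\circ m]_U$, then for almost all $x$ there is $\xi(x)<\kappa^+$ with $h(x)<g_{\xi(x)}(m(x))$. As $U$ is thin, $\xi(x)$ is bounded on a set in $U$, which proves the claim. It follows that $[g\circ m]_U$ is a limit point of $C$ below $\zeta$. So it belongs to $C\cap S^*$, a contradiction.
\end{proof}

\section{Characterizing ultrafilters in the final extension}\label{sec:filter}

The forcing of this section preserves the thin ultrafilters and leaves no other $\kappa$-complete ones.

\begin{setup}
$N_0$ is a model of $2^\kappa=\kappa^+$ and $2^{\kappa^+}=\kappa^{++}$. The model $N$ is either $N_0$ or an extension of $N_0$ by some $\Add(\kappa,\rho)$, and $\kappa$ is measurable in $N$. Let $c$ be a Cohen real over $N$. Let $\mathbb Q=({}^{<\kappa^+}2)^{N_0[c]}$, ordered by extension, and let $S\colon\kappa^+\to2$ be $\mathbb Q$-generic over $N[c]$. Put $N^*=N[c][S]$.
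\end{setup}

In $N_0[c]$ the poset $\mathbb Q$ is $\kappa^+$-closed and has size $\kappa^+$. Also, $N[c]$ is a $\kappa^+$-cc extension of $N_0[c]$. By Fact~\ref{fact:Easton}, forcing with $\mathbb Q$ over $N[c]$ adds no $\kappa$-sequences. Hence $N^*$ has the same cardinals as $N$.

By Fact~\ref{fact:Easton} with $\theta=\omega_1$, the models $N[c]$ and $N_0[c]$ have the same $\omega$-sequences of ordinals. So $\mathbb Q$ is still $\omega_1$-closed in $N[c]$, and the forcing from $N$ to $N^*$ has a low closure point.

\begin{prop}\label{prop:filter}\hfill
\begin{enumerate}
\item In $N^*$, every countably complete ultrafilter is $\kappa^+$-indecomposable.
\item Every thin ultrafilter of $N$ generates a $\kappa$-complete ultrafilter in $N^*$.
\item Every $\kappa$-complete ultrafilter of $N^*$ on an ordinal is generated by a thin ultrafilter of $N$.
\end{enumerate}
\end{prop}

\begin{proof}
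(1) This is the argument of \cite{HS}. Let $U\in N^*$ be a countably complete ultrafilter on an ordinal, and let $j=j_U$. Suppose that $\delta=\sup j[\kappa^+]$ is less than $j(\kappa^+)$. Then $j(S)\res\delta\in j(\mathbb Q)$.

Let $\dot{\mathbb Q}\in N$ be a name for $\mathbb Q$. By Fact~\ref{fact:Hamkins}, both $j(\dot{\mathbb Q})$ and $j\res\kappa^+$ belong to $N$. Since $j(c)=c$, it follows that $j(S)\res\delta\in N[c]$. But $S(\alpha)=j(S)(j(\alpha))$ for all $\alpha<\kappa^+$, so $S\in N[c]$. This contradicts the genericity of $S$.

(2) Let $W\in N$ be a thin ultrafilter on $X$. By the L\'evy--Solovay theorem it generates a $\kappa$-complete ultrafilter $W'$ in $N[c]$. Every function from $X$ to $\kappa^+$ in $N[c]$ is dominated by one in $N$, so $W'$ is thin. Hence $\Sp(W')\cap(\kappa,\kappa^{++}]=\varnothing$.

Work in $N[c]$, and let $\dot A$ be a $\mathbb Q$-name for a subset of $X$. By Fact~\ref{fact:Easton}, for each $x\in X$ there is a dense open set $E_x\in N_0[c]$ of conditions deciding ``$x\in\dot A$''. There are only $\kappa^{++}$ subsets of $\mathbb Q$ in $N_0[c]$. So $x\mapsto E_x$ takes at most $\kappa$ values on some $B\in W'$, and $\bigcap_{x\in B}E_x$ is dense.

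A condition in this intersection decides $\dot A\cap B$. It therefore forces that $\dot A$ or its complement contains a member of $W'$. Thus $W'$ generates an ultrafilter in $N^*$. This ultrafilter is $\kappa$-complete because $\mathbb Q$ adds no $\kappa$-sequences.

(3) Let $U$ be such an ultrafilter. By Fact~\ref{fact:Hamkins}, $U\cap N\in N$, and by (1) it is thin. By (2) it generates an ultrafilter, which must be $U$.
\end{proof}

\begin{cor}\label{cor:filter}
In $N^*$, $\kappa$ is measurable but not $\kappa^+$-strongly compact, and no cardinal $\leq\kappa$ is strongly compact. If $\mathcal A\in N$ is a set of thin ultrafilters with a thin upper bound in $N$, then the ultrafilters generated by the members of $\mathcal A$ form a bounded set in $N^*$.
\end{cor}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:filter} and Lemma~\ref{lem:KP}(2). For the second, note that if $f_*W=U$ in $N$, then $f$ maps the ultrafilter generated by $W$ to the one generated by $U$.
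\end{proof}

\section{Directedness without strong compactness}\label{sec:model}

It remains to make the thin ultrafilters directed. We use the following criterion.

\begin{lemma}\label{lem:criterion}
Let $\kappa$ be strongly compact, and let $\chi>\kappa$ be regular with $\rho^{<\kappa}<\chi$ for all $\rho<\chi$. Assume:
\begin{enumerate}
\item[(a)] For every $\lambda$ there is a thin fine ultrafilter on $\Pow_\chi(\lambda)$.
\item[(b)] If $U$ is thin and $\mathcal B\s U$ has size less than $\chi$, then some set of size at most $\kappa$ meets every member of $\mathcal B$.
\end{enumerate}
Let $\mathcal A$ be a set of thin ultrafilters. If $|\mathcal A|\leq2^\kappa$ or $\chi\leq2^\kappa$, then $\mathcal A$ has a thin upper bound.
\end{lemma}

\begin{proof}
We may assume $\mathcal A\s\UU_{\kappa,\lambda}$. Let $I$ be as in Lemma~\ref{lem:local}, and let $W$ be thin and fine on $\Pow_\chi(I)$.

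Fix $a\in\Pow_\chi(I)$ and $U\in a\cap\mathcal A$. There are fewer than $\chi$ intersections of fewer than $\kappa$ members of $U\cap a$. By (b) there is $e\colon\kappa\to\lambda$ whose range meets all of them. So the sets $e^{-1}[A]$, for $A\in U\cap a$, generate a proper $\kappa$-complete filter on $\kappa$. Extend it to $D_{a,U}\in\UU_{\kappa,\kappa}$.

Under either hypothesis, $|a\cap\mathcal A|\leq2^\kappa$. By Lemma~\ref{lem:Kunen}(2), the ultrafilters $D_{a,U}$ have a common upper bound $D_a\in\UU_{\kappa,\kappa}$. Let $e_{a,U}$ be the composition of $e$ with the projection from $D_a$ to $D_{a,U}$. By Lemma~\ref{lem:local}, $\sum_WD_a$ bounds $\mathcal A$.

Finally, let $h\colon\Pow_\chi(I)\times\kappa\to\kappa^+$. The function $a\mapsto\sup_{\xi<\kappa}h(a,\xi)$ is bounded below $\kappa^+$ on a set in $W$. So $\sum_WD_a$ is thin.
\end{proof}

The next lemma will give clause (b) after $2^\kappa$ has been blown up to $\chi$. Call a set \emph{$W$-positive} if it meets every member of $W$.

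\begin{lemma}\label{lem:center}
Let $\chi>\kappa$ be inaccessible, let $W$ be a $\chi$-complete ultrafilter on $X$, and let $G\s\Add(\kappa,\chi)$ be generic. In $V[G]$, let $\langle A_\alpha\mid\alpha<\rho\rangle$ be subsets of $X$, where $\rho<\chi$. Then some set of size at most $\kappa$ meets every $W$-positive $A_\alpha$.
\end{lemma}

\begin{proof}
We may assume that $\rho\geq\kappa$ is a cardinal. Work in $V$ with names $\langle\dot A_\alpha\mid\alpha<\rho\rangle$. For $x\in X$ and $\alpha<\rho$, choose an antichain $E_{x,\alpha}$ that is maximal among the conditions forcing $x\in\dot A_\alpha$. It has size at most $\kappa$, and $x\in A_\alpha$ if and only if $G$ meets $E_{x,\alpha}$.

For each $x$, choose an injection $\beta_x\colon\rho\to\chi$ whose range contains the domains of all the conditions in $\bigcup_{\alpha<\rho}E_{x,\alpha}$. For $q\in\Add(\kappa,\rho)$, let $q^x$ be its copy along $\beta_x$. Let $r$ be the set of $\eta<\rho$ such that $x\mapsto\beta_x(\eta)$ is constant on a set in $W$. By $\chi$-completeness there are $B\in W$ and sets $E_\alpha\s\Add(\kappa,\rho)$ such that:
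\begin{enumerate}
\item $E_{x,\alpha}=\{q^x\mid q\in E_\alpha\}$ for all $x\in B$ and $\alpha<\rho$;
\item $\beta_x\res r$ is the same for all $x\in B$.
\end{enumerate}
If $\eta\notin r$, then $x\mapsto\beta_x(\eta)$ takes each value only on a $W$-null set. Using $\chi$-completeness again, choose $x_\xi\in B$ by recursion on $\xi<\kappa$ so that the sets $\beta_{x_\xi}[\rho\setminus r]$ are pairwise disjoint.

Now suppose that $A_\alpha$ is $W$-positive, and pick $x\in A_\alpha\cap B$. By (1) there is $q\in E_\alpha$ with $q^x\in G$. By (2), $(q\res r)^{x_\xi}\in G$ for every $\xi<\kappa$. The conditions $(q\res(\rho\setminus r))^{x_\xi}$, for $\xi<\kappa$, form a sequence in $V$ and have pairwise disjoint domains. Since conditions have size less than $\kappa$, by density one of them is in $G$. For that $\xi$ we have $q^{x_\xi}\in G$, and so $x_\xi\in A_\alpha$. Hence $\{x_\xi\mid\xi<\kappa\}$ is as required.
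\end{proof}

We can now complete the proof of the Main Theorem.

\begin{theorem}\label{thm:model}
The model $V_0$ has a generic extension in which $\kappa$ is measurable, every set of $\kappa$-complete ultrafilters has a $\kappa$-complete upper bound, and there are no strongly compact cardinals.
\end{theorem}

\begin{proof}
Let $V_4=V_3[H]$ be the extension by the poset $\mathbb L$ of Fact~\ref{fact:Laver}, computed for $\kappa$ in $V_3$. In $V_4$, $\chi$ is strongly compact and $\GCH$ holds at and above $\kappa$. Let $V_5=V_4[G]$ be the extension by $\Add(\kappa,\chi)$. In $V_5$, $\kappa$ is supercompact, $\chi=2^\kappa$ is regular, and $\rho^{<\kappa}<\chi$ for all $\rho<\chi$. We verify the remaining hypotheses of Lemma~\ref{lem:criterion} in $V_5$.

\begin{claim}
Clause {\rm(a)} holds in $V_5$.
\end{claim}

\begin{proof}[Proof of claim]
Let $Z\in V_4$ be a $\chi$-complete fine ultrafilter on $\Pow_\chi(\lambda)^{V_4}$. Since $\Add(\kappa,\chi)$ is $\kappa$-closed, $Z$ generates a $\kappa$-complete filter in $V_5$. Extend it to a $\kappa$-complete ultrafilter $W$.

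By the $\kappa^+$-cc, every function from $\Pow_\chi(\lambda)^{V_4}$ to $\kappa^+$ is dominated by such a function from $V_4$. The latter is constant on a set in $Z$. So $W$ is thin.
\end{proof}

\begin{claim}
Clause {\rm(b)} holds in $V_5$.
\end{claim}

\begin{proof}[Proof of claim]
Let $U\in V_5$ be a thin ultrafilter on an ordinal $X$. The forcing from $V_3$ to $V_5$ has a low closure point, so $U\cap V_3$ is a thin ultrafilter of $V_3$. Apply Proposition~\ref{prop:gap} and Lemmas~\ref{lem:Magidor} and~\ref{lem:decomp} in $V_3$. We obtain $\chi$-complete ultrafilters $\langle W_i\mid i<\kappa\rangle\in V_3$ with $\bigcap_iW_i\s U$. Let $W_i^*$ be the $\chi$-complete ultrafilter that $W_i$ generates in $V_4$.

We first show that $\bigcap_iW_i^*\s U$. Let $B=\dot B_H$ belong to every $W_i^*$. In $V_3$, the map
$$t(x)=\{p\in\mathbb L\mid p\Vdash x\in\dot B\}$$
has fewer than $\chi$ values. So for each $i$ it is constant on a set in $W_i$, with value $t_i$ say. That set meets $B$, whence $t_i\cap H\neq\varnothing$. Therefore $\{x\mid\exists i\,(t(x)=t_i)\}$ is a subset of $B$ that belongs to $\bigcap_iW_i$. So $B\in U$.

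Next, every $A\in U$ is $W_i^*$-positive for some $i$. Otherwise, choose in $V_5$ sets $B_i\in W_i^*$ disjoint from $A$. By the $\kappa^+$-cc and the completeness of the $W_i^*$, there is a sequence $\langle B_i'\mid i<\kappa\rangle\in V_4$ with $B_i'\s B_i$ and $B_i'\in W_i^*$. Its union belongs to $\bigcap_iW_i^*$, and hence to $U$. But it is disjoint from $A$, which is absurd.

Now let $\mathcal B\s U$ have size less than $\chi$. For each $i<\kappa$, Lemma~\ref{lem:center} gives a set $Y_i$ of size at most $\kappa$ that meets every $W_i^*$-positive member of $\mathcal B$. Then $\bigcup_iY_i$ meets every member of $\mathcal B$.
\end{proof}

By Lemma~\ref{lem:criterion}, in $V_5$ every set of thin ultrafilters has a thin upper bound. Form the model $N^*$ of \S\ref{sec:filter} with $N_0=V_4$ and $N=V_5$.

Consider a set of $\kappa$-complete ultrafilters in $N^*$. We may assume that they all live on the same ordinal $\lambda$. By Proposition~\ref{prop:filter}(3), each is generated by a thin ultrafilter of $V_5$ on $\lambda$. The set of all the latter has a thin upper bound in $V_5$. By Corollary~\ref{cor:filter}, our set is bounded in $N^*$.

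By the same corollary, $\kappa$ is measurable in $N^*$ and no cardinal $\leq\kappa$ is strongly compact. Since $2^\kappa=\chi$, there are no measurable cardinals in $(\kappa,\chi]$. There are none above $\chi$ by the L\'evy--Solovay theorem, as there are none in $V_0$.
\end{proof}

If we omit the blow-up of $2^\kappa$, the same construction shows that the case $\lambda=\kappa$ of Corollary~\ref{cor:main}(2) is optimal.

\begin{theorem}\label{thm:sharp}
The model $V_0$ has a generic extension in which:
\begin{enumerate}
\item $\kappa$ is measurable but not $\kappa^+$-strongly compact;
\item $\GCH$ holds at and above $\kappa$;
\item $\UU_{\kappa,\infty}$ has members of arbitrarily large size, and each of its subsets of size at most $\kappa^+$ is bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
Work in $V_3$. Clause (a) of Lemma~\ref{lem:criterion} holds because $\chi$ is strongly compact. For (b), let $U$ be thin and let $\mathcal B\s U$ have size less than $\chi$. The map $x\mapsto\{A\in\mathcal B\mid x\in A\}$ has fewer than $\chi$ values. By Proposition~\ref{prop:gap}, it takes at most $\kappa$ values on some $B\in U$. A subset of $B$ on which all these values are attained meets every member of $\mathcal B$. Hence any $\kappa^+$-many thin ultrafilters of $V_3$ have a thin upper bound.

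Form $N^*$ with $N_0=N=V_3$. The forcing has a dense subset of size $\kappa^+$ and adds only $\kappa^+$-many subsets of $\kappa$, so (2) holds. Clause (1) follows from Corollary~\ref{cor:filter}.

For (3), consider at most $\kappa^+$-many $\kappa$-complete ultrafilters of $N^*$ on an ordinal. They are generated by thin ultrafilters of $V_3$. By the $\kappa^{++}$-cc, these lie in a set of thin ultrafilters from $V_3$ of size at most $\kappa^+$. Now Corollary~\ref{cor:filter} applies. Finally, the ultrafilters generated by the $\chi$-complete fine ultrafilters of $V_3$ have arbitrarily large size.
\end{proof}

\section{Open problems}\label{sec:open}

In the model of Theorem~\ref{thm:model}, $\chi$ is still $\kappa$-strongly compact. Under $\SCH$ the existence of such a cardinal is unavoidable, by Theorem~\ref{thm:countable}.

\begin{question}
Suppose that $\kappa$ is measurable and every set of $\kappa$-complete ultrafilters is bounded. Does $\ZFC$ prove that there is a $\kappa$-strongly compact cardinal?
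\end{question}

\begin{question}
Without any assumption on cardinal arithmetic, is property {\rm(B)} of the Main Theorem equiconsistent with a strongly compact cardinal?
\end{question}

You and Yuan \cite{YY} showed that, even under $\GCH$, there can be a $\kappa$-strongly compact cardinal and no strongly compact one. This suggests a last question about Theorem~\ref{thm:countablechar}.

\begin{question}
Assume $\GCH$. If the $\kappa$-complete ultrafilters form a countably directed class with members of arbitrarily large size, must there be a strongly compact cardinal?
\end{question}

\end{document}
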